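\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}

\title{Legitimacy without lotteries:\\ Nash implementation by finite deterministic mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a version of Maskin's theorem that uses no integer games, no lotteries and no transfers, and that accounts for all mixed equilibria. Suppose that preferences are strict, two agents never share a favorite option, a third ranks the options differently from both, and the worst option of either of the first two is never socially desirable. Then every Maskin monotonic correspondence is implemented by a finite deterministic mechanism. The only cardinal information needed is a lower bound on utility differences, and this bound cannot be dispensed with. The proof rests on a deterministic game in which two agents with different favorites produce a prescribed lottery in every Nash equilibrium, even when both would gain from biasing it.
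\end{abstract}

\section{Introduction}

A collective decision is easier to accept when the procedure behind it has no equilibrium with a wrong outcome. \citet{maskin} showed that, with three or more agents, such a procedure exists for every monotonic rule satisfying no veto power. His mechanism removes unwanted equilibria by letting the agent who announces the largest integer dictate. The finite substitute, the modulo game, removes unwanted pure equilibria but can leave unwanted mixed ones. Since \citet{jackson}, a central question has been how much of the theorem survives when the mechanism must be finite and all its equilibria count.

The general answers so far give the designer additional instruments. \citet{cksx} use lotteries together with fines. \citet{kn}, whose work is our starting point, use lotteries alone to implement majority rule between two options in pure equilibria. Neither instrument is part of the original problem. A committee can rarely fine its members, and a lottery requires a random device that everyone trusts. This paper shows that, given a modest amount of conflict, the designer needs neither.

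The first contribution is the \emph{Chase mechanism}, a finite deterministic game form for two agents. It selects a ticket, and with a small probability lets one of the agents dictate instead. Whenever the agents have different favorite options, all tickets are equally likely in \emph{every} Nash equilibrium (Proposition~\ref{prop:chase}). This holds whatever is written on the tickets and whatever the agents' attitudes to risk. It is easy to make the uniform draw one equilibrium. The difficulty is to stop the agents from jointly avoiding tickets that both dislike.

The second contribution is the implementation theorem (Theorem~\ref{thm:main}). Under the conditions in the abstract, a social choice correspondence is Maskin monotonic if and only if, for every $\delta>0$, one finite deterministic mechanism implements it in mixed Nash equilibrium at all utility profiles whose utility differences are at least $\delta$. No veto power is not required, and nothing beyond strictness is assumed about the preferences of agents other than the first three. The conflict condition holds whenever three given agents always have different favorites, as when each wants a private good for herself.

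Without monotonicity, every social choice function is still implemented with probability arbitrarily close to one (Proposition~\ref{prop:virtual}). We also show that the bound $\delta$, the condition on worst options and the condition on the third agent cannot be dropped, even if lotteries are allowed (Proposition~\ref{prop:limits}). In particular, the purely ordinal form of Maskin's theorem is false for finite mechanisms.

Section~\ref{sec:lit} reviews the literature and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:chase} and~\ref{sec:po} present the two mechanisms, and Section~\ref{sec:conclusion} concludes. The appendix proves the theorem and gives the counterexamples.

\section{Review of the literature}\label{sec:lit}

\citet[Example 4]{jackson} exhibits a monotonic rule that no finite mechanism implements once mixed equilibria are counted, so some restriction on the environment is needed. The closest positive result is that of \citet{cksx}: with lotteries and off-equilibrium transfers, monotonicity characterizes mixed implementation by finite mechanisms. \citet{mr} study mixed implementation without transfers, but their mechanism has both lotteries and an integer game. Like them, we do not insist that desirable outcomes come from pure equilibria. \citet{ckr} use finite mechanisms without transfers and tolerate unwanted mixed equilibria that all agents find worse than the desired outcome.

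The power of lotteries in implementation is documented by \citet{as}, \citet{bochet}, \citet{bo} and \citet{lns}, among others. Our second mechanism borrows several known devices. Challenges from lower contour sets come from \citet{maskin}. From \citet{am} we take a small lottery that elicits preferences, the division of the decision into many rounds, and a penalty for the first error. The elicitation lottery chooses from a random pair, as in \citet{gibbard}, and the agent-specific penalties are in the spirit of \citet{ads}. Our condition on worst options restricts to two agents the one used by \citet{cs} and \citet{bmt}.

Letting players generate randomness goes back to jointly controlled lotteries \citep{aumann}. \citet{walsh} uses modular arithmetic games to derandomize mechanisms. He shows that uniform play is an equilibrium, and obtains uniqueness in two-agent parity games. Full implementation requires uniqueness when interests are partly common, which is what Proposition~\ref{prop:chase} supplies. One of its ingredients is a relative of the cyclic game of \citet{shapley}.

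\section{Model}\label{sec:model}

There is a set $I=\{1,\dots,n\}$ of agents, with $n\ge3$, and a finite set $A$ of options. Agent $i$ has a strict ranking $R_i$ of $A$, with best option $t(R_i)$ and worst option $w(R_i)$. For a profile $R$, let $L_i(a,R)=\{a\}\cup\{b: a\,R_i\,b\}$. A social choice correspondence (SCC) $F$ assigns a nonempty set $F(R)\subseteq A$ to each profile in a domain $\mathcal D$. It is \emph{Maskin monotonic} if, for all $R,R'\in\mathcal D$,
\[
a\in F(R)\ \text{ and }\ L_i(a,R)\subseteq L_i(a,R')\ \text{for all } i\quad\Longrightarrow\quad a\in F(R').
\]
Agents maximize expected utility and have complete information. A profile $u$ of utilities $u_i:A\to[0,1]$ is a \emph{$\delta$-representation} of $R$ if $u_i(a)-u_i(b)\ge\delta$ whenever $a\,R_i\,b$. We write $u_i(\ell)$ for the expected utility of a lottery $\ell$.

We use two conditions, and call agents 1 and 2 the \emph{rivals}.

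\medskip
\noindent\textbf{Conflict (C).} For every $R\in\mathcal D$, $t(R_1)\ne t(R_2)$ and $R_3\notin\{R_1,R_2\}$.

\smallskip
\noindent\textbf{No worst option (NW).} For every $R\in\mathcal D$, neither $w(R_1)$ nor $w(R_2)$ is in $F(R)$.

\subsection{Implementation notion}

A \emph{finite deterministic mechanism} consists of finite message sets and a map from message profiles to $A$. Throughout, \emph{equilibrium} means Nash equilibrium in pure or mixed strategies.

\begin{definition}
A mechanism \emph{$\delta$-implements} $F$ if, for every $R\in\mathcal D$ and every $\delta$-representation of $R$:
\begin{enumerate}
\item each $a\in F(R)$ is selected with probability one in some equilibrium;
\item in every equilibrium, the outcome lies in $F(R)$ with probability one.
\end{enumerate}
\end{definition}

After normalization, any finite list of strict utility profiles consists of $\delta$-representations for some $\delta>0$. The definition therefore covers the usual model with finitely many cardinal states.

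\subsection{A discussion on jointly controlled lotteries}

The standard way to delegate a lottery is to have each agent submit a number and let the sum, in modular arithmetic, select the outcome. Any one agent can then enforce the intended lottery by randomizing uniformly. With two options on which the agents disagree, this suffices: each side can secure the intended probability, so every equilibrium delivers it. With more options it fails.

\medskip
\noindent\textit{Example 1.} Two agents submit numbers modulo 4, and the sums $0,1,2,3$ select $a,c,b,d$ respectively. From best to worst, the rankings are $abcd$ and $bacd$. It is an equilibrium for both agents to mix evenly between 0 and 2. They compete over $a$ and $b$, and never select $c$ or $d$.

\medskip
This failure matters, because lotteries that elicit preferences or punish lies must put weight on options that the agents dislike.

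\section{A mechanism for drawing lots}\label{sec:chase}

In this section the rivals' utilities have unique maximizers $t_1\neq t_2$, their \emph{favorites}. No bound $\delta$ is needed.

\subsection{The Chase mechanism}

Fix an integer $T\ge1$ and a power of two $N\ge4$, and let $J=N(T+2)$. A \emph{ticket} is an element of $\{0,1\}^T$. The mechanism produces a \emph{label}, which is $1$, $2$ or a ticket. Moves within a stage are simultaneous and, except for the names, are then made public.

\medskip
\noindent\textit{Naming stage:} Each rival $i$ secretly names an option $s_i\in A$.

\medskip
\noindent\textit{Coin stage:} There are $T$ rounds. In each, both rivals pick an element of $\Z_4$. The sum $d$ determines one bit and awards one token:
\[
\begin{array}{l|cccc}
d&0&1&2&3\\\hline
\text{bit}&0&0&1&1\\
\text{token goes to agent}&2&1&1&2
\end{array}
\]

\noindent\textit{First chase:} Agent 1 picks an odd position in $\Z_{2N}$ and agent 2 an even one. An agent \emph{wins} if her position equals her opponent's plus one. If agent 2 wins, the label is 2. If agent 1 wins, the draw is played. If nobody wins, the second chase is played.

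\medskip
\noindent\textit{Draw:} Both pick an element of $\Z_J$. Let $n_2$ be the number of tokens of agent 2. The label is 2 if the sum lies in $\{0,\dots,n_2\}$, and 1 otherwise.

\medskip
\noindent\textit{Second chase:} Positions are picked again. If agent $i$ wins, the label is $i$. If nobody wins, the label is the ticket formed by the $T$ bits.

\medskip
\noindent\textit{Outcome:} Label $i$ yields $s_i$, and ticket $k$ yields a fixed $z_k$. We allow $z_k$ to be any lottery over $A$, because later it will reflect the mixed strategies of the other agents.

\medskip
A \emph{node} is a public history at which a move is due. Let $\lambda(\nu)$ be the distribution of the label when all moves from node $\nu$ onward are uniform, and write $\lambda$ for its value at the first coin round. Thus $\lambda$ gives each ticket probability $(1-2/N)^22^{-T}$. Every stage depends only on a sum or a difference in a cyclic group, so:
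\begin{quote}
(U) If one rival moves uniformly from $\nu$ onward, the label has distribution $\lambda(\nu)$ whatever the other does.
\end{quote}

The chases create a small chance that a rival dictates. Tokens shift this chance from one rival to the other, and so act as zero-sum money. The coin stage uses this money, however little it is worth, to upset any agreement on the bits.

\subsection{Two auxiliary games}

The first lemma concerns a chase. Let $p(k)$ be the probability that position $k\in\Z_{2N}$ is picked by its owner. Call $k$ \emph{occupied} if $p(k)>0$ and \emph{empty} otherwise. The numbers $\alpha_i$ and $\beta_i$ will be $i$'s payoffs from winning and from losing, relative to nobody winning. Condition (b) only involves deviations that cannot lose. This is needed because an opponent who never wins in equilibrium may have named anything.

\begin{lemma}\label{lem:circle}
Suppose that $\alpha_i\ge0$ and $\alpha_i>\beta_i$ for $i=1,2$, and that $\alpha_j=0$ implies $\beta_i=0$ for $i\ne j$. Suppose there are numbers $v_1,v_2$ such that, for each position $k$ of each agent $i$:
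\begin{enumerate}
\item[(a)] if $k$ is occupied, then $v_i=\alpha_ip(k-1)+\beta_ip(k+1)$;
\item[(b)] if $k+1$ is empty, then $v_i\ge\alpha_ip(k-1)$.
\end{enumerate}
Then $p(k)=1/N$ for every $k$.
\end{lemma}

\begin{proof}
Suppose that some position is empty. The occupied positions then split into maximal runs of consecutive positions.

Consider a run starting at $k$, owned by $i$. We first show that $v_i\ge0$. Let $l$ be the last position of the preceding run around the circle, possibly the same run. By (a), the owner of $l$ has a nonnegative value. If $k=l+2$, this owner is $i$. Otherwise $l+2$ is empty, and (b) applied at $l+1$ shows that the other agent has a nonnegative value too.

Suppose that the run has length at least two. Then $v_i=\beta_ip(k+1)$ by (a), so $\beta_i\ge0$ and
\[
\alpha_ip(k+1)+\beta_ip(k+3)>v_i .
\]
Hence $k+2$ is empty by (a), and $k+3$ is occupied by (b). If all runs had length at least two, the pattern ``occupied, occupied, empty'' would therefore tile the circle. This is impossible, since 3 does not divide $2N$.

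So some run is a single position. Let $j$ be its owner and $i$ the other agent. By (a), $v_j=0$. Now observe that an agent with $\alpha>0$ has $v>0$ as soon as her opponent has an empty position. Indeed, the opponent then has an occupied position $k-1$ with $k+1$ empty, and (b) applies. Agent $i$ has an empty position, so $\alpha_j=0$. It follows that $\beta_j<0$ and $\alpha_i>\beta_i=0$. By (a) and $v_j=0$, every position just before an occupied position of $i$ is empty. Then (a) gives $v_i=0$, while the observation gives $v_i>0$, a contradiction.

All positions are thus occupied. Summing (a) gives $Nv_i=\alpha_i+\beta_i$. With $\tilde p=p-1/N$, we get $\alpha_i\tilde p(k-1)=-\beta_i\tilde p(k+1)$ at each position $k$ of $i$. If $\tilde p$ did not vanish on the opponent's positions, comparing maxima of $|\tilde p|$ would give $|\alpha_i|=|\beta_i|$, that is, $\beta_i=-\alpha_i\ne0$. Then $\tilde p$ would be constant on these positions, hence zero, a contradiction.
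\end{proof}

The second lemma concerns a coin round. Let $h(d)=1$ if the sum $d$ gives bit 0, and $h(d)=-1$ otherwise. Let $\tau_i(d)=1$ if $d$ gives the token to $i$, and $\tau_i(d)=-1$ otherwise.

\begin{lemma}\label{lem:coin}
Suppose that the payoffs in a coin round are $U_i(d)=\kappa_ih(d)+\theta_i\tau_i(d)$, with $\kappa_i\in\mathbb R$ and $\theta_i>0$. Then $\mathbb E h=\mathbb E\tau_1=\mathbb E\tau_2=0$ in every equilibrium.
\end{lemma}

\begin{proof}
The functions $h$, $\tau_i$ and $U_i$ change sign when $d$ increases by 2. Every maximizer of $U_i$ gives the token to $i$, since each bit is available with each token. Call a mixed move $q$ \emph{balanced} if $q(x)=q(x+2)$ for all $x$. If either move is balanced, the conclusion holds. Suppose that neither is.

Let $\pi(x)$ be the payoff of $i$ from playing $x$ against her opponent's move $q$. Then $\pi(x+2)=-\pi(x)$ and
\[
\pi(0)^2+\pi(1)^2=\big[(q(0)-q(2))^2+(q(1)-q(3))^2\big]\big[U_i(0)^2+U_i(1)^2\big]>0 .
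\]
So each agent earns a positive payoff, and uses either one move or two adjacent moves.

Suppose that some agent $j$ uses one move. Her opponent then always reaches a maximizer, and so takes the token. With $H=\mathbb Eh$, agent $j$ earns $\kappa_jH-\theta_j$. Shifting her move by $+1$ or $-1$ yields $\pm(\kappa_j+\theta_jH)$. One of the shifts is profitable, because
\[
|\kappa_j+\theta_jH|\ge\kappa_jH+\theta_jH^2>\kappa_jH-\theta_j .
\]

Suppose instead that the supports are $\{x,x+1\}$ and $\{y,y+1\}$, and let $d=x+y$. Let the opponent of $i$ put weight $\omega\in(0,1)$ on her first move. Indifference requires
\[
\omega U_i(d)+(1-\omega)U_i(d+1)=\omega U_i(d+1)-(1-\omega)U_i(d)>0 .
\]
Hence $U_i(d)=(2\omega-1)U_i(d+1)$, and the common value is $(\omega^2+(1-\omega)^2)U_i(d+1)$. Thus $U_i(d+1)>|U_i(d)|$, and $d+1$ maximizes $U_i$. This holds for both agents, although only one can get the token.
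\end{proof}

\subsection{Uniqueness of the outcome}

\begin{proposition}\label{prop:chase}
For any lotteries $(z_k)$, in every equilibrium of the Chase mechanism both rivals name their favorites with probability one and the label has distribution $\lambda$.
\end{proposition}

\begin{proof}
For a node $\nu$, let $G(\nu)$ be the game in which each rival chooses a name and her moves from $\nu$ onward. Call a pure strategy of $i$ \emph{sincere} if it names $t_i$. We show, by induction from the last nodes, that every equilibrium of $G(\nu)$ uses only sincere strategies and yields $\lambda(\nu)$.

Two remarks are used throughout. First, names do not affect the label. Switching to $t_i$ therefore never hurts $i$, and any equilibrium strategy that yields label $i$ with positive probability is sincere. Second, suppose that a successor $\nu'$ of $\nu$ is reached with positive probability. The strategies conditional on reaching it are independent, and they form an equilibrium of $G(\nu')$. Indeed, a profitable deviation there may be taken to be sincere, and keeping all other moves unchanged then makes it profitable in $G(\nu)$. About successors that are not reached, we use only (U).

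\textit{Draw.} Uniform play gives label 2 probability $\xi=(n_2+1)/J\in(0,1/N)$. Suppose that $i$ uses an insincere strategy. It yields label $j\ne i$ against every strategy that $j$ uses. All of these are then sincere, and $i$ gets $t_j$ for sure. She does better by naming $t_i$ and moving uniformly. So both rivals are sincere. Their interests over $\{t_1,t_2\}$ are opposed, and (U) forces label 2 to have probability $\xi$.

\textit{Second chase.} Let $z$ be the lottery on the current ticket. Put $\alpha_i=u_i(t_i)-u_i(z)$ and $\beta_i=u_i(t_j)-u_i(z)$, and let $v_i$ be $i$'s equilibrium payoff minus $u_i(z)$. If $\alpha_j=0$, then $z=t_j$, so $\beta_i=0$. Condition (a) of Lemma~\ref{lem:circle} holds because strategies that win with positive probability are sincere. Condition (b) holds because $i$ can pick $k$ and name $t_i$. So positions are uniform. Every strategy then wins with positive probability, and is sincere.

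\textit{First chase.} By induction, a strategy that reaches a draw or a second chase with positive probability is sincere. So is a strategy of agent 2 that wins with positive probability. This leaves only a strategy of agent 1 that loses for sure. In that case agent 2 is sincere and uses a single position, and agent 1 gets $t_2$. She would gain by naming $t_1$, winning, and moving uniformly in the draw. So all strategies used are sincere.

Uniform play yields $Z=(1-\xi)t_1+\xi t_2$ in the draw, and $W=(1-2/N)z+(t_1+t_2)/N$ in the second chase. Put
\begin{align*}
\alpha_1&=u_1(Z)-u_1(W),&\beta_1&=u_1(t_2)-u_1(W),\\
\alpha_2&=u_2(t_2)-u_2(W),&\beta_2&=u_2(Z)-u_2(W).
\end{align*}
Then $\alpha_i>\beta_i$ and $\alpha_2>0$. Also $\alpha_1>0$, since $\xi<1/N$. Let $v_i$ be the equilibrium payoff minus $u_i(W)$. Condition (a) holds by induction and (b) holds by (U). So positions are uniform, and the label has distribution $\lambda(\nu)$.

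\textit{Coin round.} Every strategy reaches some successor, so all strategies used are sincere. By induction, the moves used earn the payoffs computed from $\lambda(\nu')$ at the successors $\nu'$. By (U), any other move can secure the payoff computed in this way. The current moves are thus an equilibrium of the $4\times4$ game with these payoffs. In $\lambda(\nu')$, the current bit affects only the probabilities of the tickets. Giving the current token to $i$ rather than to $j$ only moves probability $1/(NJ)$ from label $j$ to label $i$. Up to constants, the payoffs are those of Lemma~\ref{lem:coin} with $\theta_i=(u_i(t_i)-u_i(t_j))/(2NJ)$. Hence the bit and the token are each fair, and the label has distribution $\lambda(\nu)$.
\end{proof}

\subsection{Replacing the designer's lotteries}\label{sec:replace}

A \emph{base mechanism} has finite message sets $M_i$ and a set of \emph{contested} pairs $(m_1,m_2)$. A profile $m$ is contested if $(m_1,m_2)$ is. An uncontested profile yields an option $g(m)$. A contested one yields a lottery $\ell(m)$ with rational probabilities.

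Its \emph{deterministic version} is defined as follows. Let $Q$ be a common denominator of all these probabilities. For each contested $m$, write options on $Q\lfloor2^T/Q\rfloor$ tickets in the proportions $\ell(m)$, and write one fixed option, independent of $m$, on the remaining tickets. Each agent sends $m_i$. Each rival also sends one name $s_i$ and, for each contested pair, a complete plan of moves in the Chase mechanism. If $m$ is uncontested, the outcome is $g(m)$. Otherwise the plans for $(m_1,m_2)$ are run, and the label determines the outcome.

This is a finite, simultaneous and deterministic mechanism. At a contested $m$, a label with distribution $\lambda$ yields
\begin{equation}\label{eq:mix}
(1-\varepsilon)\,\ell(m)+\varepsilon\,\rho(s_1,s_2),\qquad \varepsilon=1-(1-2/N)^2\,Q\lfloor2^T/Q\rfloor\,2^{-T},
\end{equation}
where the lottery $\rho(s_1,s_2)$ does not depend on $m$. Taking $N$ and $T$ large makes $\varepsilon$ as small as desired. Define
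\[
V_i(m)=\begin{cases}
u_i(g(m))&\text{if $m$ is uncontested},\\
(1-\varepsilon)u_i(\ell(m))+\varepsilon u_i(\rho(t_1,t_2))&\text{if $m$ is contested}.
\end{cases}
\]

\begin{lemma}\label{lem:transfer}
Take an equilibrium of the deterministic version, and let $\mu=\prod_i\mu_i$ be the distribution of the base messages. Each contested $m$ in the support of $\mu$ yields the lottery \eqref{eq:mix} with $(s_1,s_2)=(t_1,t_2)$. Moreover, for every $m_i$ in the support of $\mu_i$ and every $m_i'\in M_i$, writing $m'=(m_i',m_{-i})$,
\begin{equation}\label{eq:dev}
\mathbb E_{\mu_{-i}}\big[V_i(m')-V_i(m)-\varepsilon\,\mathbf 1\{m\text{ is uncontested and }m'\text{ is contested}\}\big]\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a contested pair of positive probability. Conditional on it, the rivals' names and plans are independent of each other and of the other agents' messages. Let $z_k$ be the distribution of the option on ticket $k$ induced by those messages. By the second remark in the previous proof, the conditional strategies form an equilibrium of the Chase mechanism. Proposition~\ref{prop:chase} gives the first assertion. It also shows that every strategy that meets a contested profile with positive probability is sincere.

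The equilibrium payoff of $i$ is therefore $\mathbb E_{\mu_{-i}}V_i(m)$. An agent $i\ge3$ cannot affect the pair $(m_1,m_2)$ or the label, so sending $m_i'$ gives her $\mathbb E_{\mu_{-i}}V_i(m')$. A rival can send $m_i'$, name $t_i$ and move uniformly. By (U), she gets $V_i(m')$ unless $m'$ is contested and her opponent is insincere. That can only happen when $m$ is uncontested, and it costs at most $\varepsilon$.
\end{proof}

\section{A mechanism for monotonic rules}\label{sec:po}

\subsection{Proposals and objections}

A \emph{claim} is a pair $c=(R,a)$ with $R\in\mathcal D$ and $a\in F(R)$. For such a claim, write $a_c=a$, $L_i^c=L_i(a,R)$ and $w_i^c=w(R_i)$. Let $\mathcal C$ be the set of claims. A claim is \emph{valid} at a profile $r$, in $\mathcal D$ or not, if $a_c$ is the $r_i$-best element of $L_i^c$ for every $i$. Each claim is valid at its own profile. Monotonicity says that $a_c\in F(R)$ whenever $c$ is valid at $R\in\mathcal D$. Under (NW), each rival $i$ strictly prefers $a_c$ to $w_i^c$ wherever $c$ is valid.

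The \emph{Proposal mechanism} is the deterministic version of the following base mechanism.

\medskip
\noindent\textit{Messages:} Agent 1 proposes a claim. Every agent $i$ reports a ranking $r_i$ and submits, for each $c\in\mathcal C$, a \emph{ballot} consisting of:
\begin{itemize}
\item a request $q_i\in L_i^c$, called a \emph{challenge} if $q_i\ne a_c$;
\item if $i\le3$, one vote in $A\cup\{Y\}$ for each of $K$ rounds;
\item if $i\le2$, a flag, raised or not.
\end{itemize}
A ballot is \emph{passive} if it has no challenge, no vote other than $Y$ and no raised flag.

\medskip
\noindent\textit{Standing option and objections:} Consider the ballots on the proposed claim $c$. The \emph{standing option} $o$ is the request of the challenger with the lowest index, or $a_c$ if nobody challenges. A rival \emph{objects} if she raises her flag or casts a vote other than $Y$. The profile is contested if some rival objects, which depends only on $(m_1,m_2)$. If it is uncontested, the outcome is $o$.

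\medskip
\noindent\textit{Errors:} These are judged against the reports $r=(r_1,\dots,r_n)$. On a claim that is valid at $r$, the errors are the challenges and the votes other than $Y$. On a claim that is not valid at $r$, the errors are the votes other than $w(r_1)$. Flags are never errors. Let $e_i\in[0,1]$ be the number of errors in \emph{all} the ballots of $i$, divided by $|\mathcal C|(K+1)$. Votes are ordered by round, and within a round by the index of the voter.

\medskip
\noindent\textit{Outcome at a contested profile:} Let $P=\binom{|A|}{2}$. The lottery $D(r_i)$ draws one of the $P$ pairs of options uniformly and selects the $r_i$-better one. The lottery $D^-(r_i)$ selects the worse one instead. Then
\[
\ell(m)=\Big(1-\sum_{k=1}^5\eta^k\Big)X_0+\sum_{k=1}^5\eta^kX_k ,
\]
where the components are as follows.
\begin{itemize}
\item $X_0$ draws a round uniformly. If two or more of the three votes on $c$ in that round name the same option, it selects that option. Otherwise it selects $o$.
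\item $X_1=o$.
\item $X_2=\frac12(y_1+y_2)$. Here $y_i=o$ if rival $i$ does not object. If she objects, $y_i=t(r_i)$ when $c$ is challenged and $y_i=w_i^c$ when it is not.
\item $X_3=\frac1n\sum_iD(r_i)$.
\item $X_4=D^-(r_j)$, where $j$ casts the first erroneous vote on $c$. If no vote on $c$ is erroneous, $X_4$ is uniform on $A$.
\item $X_5=\frac1n\sum_i\big[e_i\,w(r_i)+(1-e_i)\,t(r_i)\big]$.
\end{itemize}
We choose a rational $\eta>0$, then $K$, and then the parameters of Section~\ref{sec:replace}, so that
\begin{equation}\label{eq:par}
\eta\le\frac{\delta}{100\,nP},\qquad \frac1K\le\eta^5,\qquad \varepsilon\le\eta^5 .
\end{equation}

\subsection{Nash implementation}

\begin{theorem}\label{thm:main}
Assume (C) and (NW). Then $F$ is Maskin monotonic if and only if, for every $\delta>0$, some finite deterministic mechanism $\delta$-implements $F$.
\end{theorem}

The proof is in Appendix~\ref{app:proof}. Its logic is the following. Whenever a lottery is used, $X_3$ makes the reports truthful. The penalty $X_4$ then removes erroneous votes one at a time, because a single round matters less than being the first to err. A valid proposal attracts no challenge. Objecting to it is then penalized through $X_2$, so it passes and no lottery is run.

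An invalid proposal is challenged. The challenger need not trust the rivals to randomize, since the Chase mechanism is only run when a rival objects, and a challenge does not change whether one does. Once there is a challenge, $X_2$ rewards objections. The standing option cannot be the favorite of both rivals, so one of them objects, and the votes then select agent 1's worst option. Meanwhile $X_5$ makes the other agents accept valid claims even if these are never proposed. Agent 1 would therefore rather propose one of them.

In the equilibria that we construct, the base messages are pure. The rivals randomize only over their plans for the Chase mechanism, and these are never run.

\medskip
\noindent\textit{Example 2.} Let $F$ select the Pareto optimal options that every agent prefers to a given status quo, on a domain where such options exist. This rule is monotonic and satisfies (NW), so the theorem applies under (C) alone. The rule selecting the Condorcet winner, on a domain where one exists, is also monotonic. It is covered whenever (C) holds and neither rival ranks the winner last.

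\subsection{Rules that are not monotonic}

The same tools give virtual implementation, in Nash equilibrium, with no randomization by the designer.

\begin{proposition}\label{prop:virtual}
Assume (C). For every $f:\mathcal D\to A$ and all $\delta,\zeta>0$, there is a finite deterministic mechanism such that, at every $\delta$-representation of every $R\in\mathcal D$, every equilibrium selects $f(R)$ with probability at least $1-\zeta$.
\end{proposition}

\begin{proof}
Extend $f$ arbitrarily to all profiles and simplify the base mechanism. Each agent reports a ranking, and agents 1, 2 and 3 cast $K$ votes in $A$. Every profile is contested. A vote is an error if it differs from $f(r)$, and $e_i$ is the number of errors of $i$ divided by $K$. Let $o$ be a fixed option and $X_1=X_2=o$. Steps 1 and 4 of Appendix~\ref{app:proof} apply, with no objections to keep track of. They show that all reports are truthful and no vote is erroneous. So $X_0=f(R)$, which is selected with probability at least $1-3\eta$. Take $\eta\le\zeta/3$.
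\end{proof}

\subsection{The role of the assumptions}

\begin{proposition}\label{prop:limits}
Let $n=3$ and allow mechanisms to use lotteries. There are Maskin monotonic SCCs of each of the following kinds.
\begin{enumerate}
\item[(i)] (C) and (NW) hold, but no single finite mechanism $\delta$-implements the rule for all $\delta>0$.
\item[(ii)] (C) holds, but no finite mechanism $\delta$-implements the rule for any $\delta\le1/3$.
\item[(iii)] (NW) holds and the rivals always have different favorites, but no finite mechanism $\delta$-implements the rule for any $\delta\le1/3$.
\end{enumerate}
\end{proposition}

The examples are in Appendix~\ref{app:limits}. In (i) and (ii) the three agents always have distinct favorites. No veto power then holds vacuously, and Maskin's mechanism implements the rule. The obstacle in these two cases is finiteness.

\section{Conclusion}\label{sec:conclusion}

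Disagreement between two agents over their favorite option can replace both a random device and money. Under (C) and (NW), this makes Maskin monotonicity the exact condition for implementation by finite deterministic mechanisms, with every mixed equilibrium taken into account.

The mechanisms are large, and three questions remain open. We do not know whether each desirable outcome can also be supported by a pure equilibrium. We have not treated indifferences. Finally, the rivals must be known in advance, which excludes unrestricted voting domains such as the one in \citet{kn}. A version of Proposition~\ref{prop:chase} that only requires \emph{some} two agents to have different favorites would be the natural route to those domains.

\appendix
\bigskip
\noindent\textbf{\Large Appendix}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\subsection*{A. Monotonicity is necessary}

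Let $R,R'\in\mathcal D$ and $a\in F(R)$, with $L_i(a,R)\subseteq L_i(a,R')$ for all $i$. Represent $R_i$ by a utility $u_i$ with $u_i(a)=0$, with values at least 1 above $a$ and values in $[-1,0)$ below $a$. Represent $R'_i$ by $u_i'$ with $u_i'(a)=0$, with values in $(0,1]$ above $a$ and values at most $-1$ below $a$. Then $u_i'\le u_i$ everywhere. So an equilibrium at $u$ that selects $a$ for sure is also an equilibrium at $u'$. After positive affine rescaling, $u$ and $u'$ are both $\delta$-representations for some $\delta>0$. If a mechanism $\delta$-implements $F$, it follows that $a\in F(R')$.

\subsection*{B. Preliminary comparisons}

From now on $F$ is monotonic. Fix $R\in\mathcal D$ and a $\delta$-representation $u$. Write $t_i=t(R_i)$, and let ``valid'' mean valid at $R$. We use \eqref{eq:par} and the bound $\sum_{l\ge k}\eta^l\le2\eta^k$ without further mention.

Distinct rankings disagree on some pair. Hence, for every ranking $r'\ne R_i$,
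\begin{equation}\label{eq:pair}
u_i(D(R_i))\ge u_i(D(r'))+\delta/P,\qquad u_i(D^-(r'))\ge u_i(D^-(R_i))+\delta/P .
\end{equation}
The uniform lottery is the average of $D(R_i)$ and $D^-(R_i)$. So $D^-(R_i)$ is the worst possible value of $X_4$ for $i$.

\begin{claim}\label{cl:request}
If no agent other than $i$ challenges the proposed claim, then replacing $i$'s request on it by one that she strictly prefers strictly raises $V_i$.
\end{claim}

\begin{proof}
Her request is the standing option, and it does not affect whether the profile is contested. The uncontested case is immediate. In the contested case $X_0$ weakly improves, $X_1$ contributes a gain of at least $\eta\delta$ to $u_i(\ell)$, and the other components lose at most $2\eta^2$.
\end{proof}

\begin{claim}\label{cl:lone}
Suppose that the proposed claim $c$ is valid and unchallenged, that rival $i$ is the only objector, and that at most one round of $X_0$ selects an option other than $a_c$. Then $i$ strictly prefers $a_c$ to the lottery \eqref{eq:mix}, whatever the names.
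\end{claim}

\begin{proof}
Here $X_1=a_c$ and $X_2=\frac12(a_c+w_i^c)$. Her payoff is at most
\[
u_i(a_c)+1/K-\eta^2\delta/2+2\eta^3+\varepsilon<u_i(a_c).\qedhere
\]
\end{proof}

\subsection*{C. Every $a\in F(R)$ is an equilibrium outcome}

Agent 1 proposes $c=(R,a)$. All agents report truthfully and submit passive ballots on $c$. On every other claim, agents 2 and 3 vote $w(R_1)$ in all rounds, and the remaining entries are arbitrary. The rivals name their favorites and move uniformly in the Chase mechanism. The outcome is $a$. By (U), any contested profile reached by a unilateral deviation yields \eqref{eq:mix}.

Consider a deviation by $i$ after which $c$ is still proposed. If the profile stays uncontested, the outcome lies in $L_i(a,R)$. Otherwise $i$ is a rival and objects. The other two voters vote $Y$, so $X_0=X_1=o$. If she does not challenge, Claim~\ref{cl:lone} shows that she loses. If she does, she gets at most $u_i(a)-\delta+2\eta^2+\varepsilon<u_i(a)$.

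If agent 1 proposes another claim, then agent 2 objects and $X_0=w(R_1)$. Agent 1 gets at most $u_1(w(R_1))+3\eta$, which is less than $u_1(a)$ by (NW).

\subsection*{D. Every equilibrium selects from $F(R)$}

Fix an equilibrium, with distribution $\mu$ of base messages. All profiles below are in the support of $\mu$, unless they result from a deviation. A claim $c$ is \emph{used} if it is proposed with positive probability, and a \emph{$c$-profile} is a profile in which $c$ is proposed. The $c$-profiles form a product set.

Each step exhibits a deviation that would violate \eqref{eq:dev}. Only in Step 2 does a deviation turn an uncontested profile into a contested one, so elsewhere it suffices to compare values of $V_i$. Note that a ballot on a claim that is not proposed matters only through $e_i$, and only at contested profiles.

\medskip
\noindent\textbf{Step 1: $r=R$ at every contested profile.}
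Suppose that $m_i$ occurs in a contested profile and has $r_i\ne R_i$. Let $i$ report $R_i$ instead. Uncontested outcomes do not change. At contested profiles, $X_0$ and $X_1$ do not change and $X_2$ weakly improves. By \eqref{eq:pair}, $X_3$ contributes a gain of at least $\eta^3\delta/(nP)$, while $X_4$ and $X_5$ lose at most $2\eta^4$. The deviation is profitable.

From here on, errors are judged against $R$. At contested profiles this agrees with the mechanism's own count.

\medskip
\noindent\textbf{Step 2: if $c$ is challenged in every $c$-profile, then every $c$-profile is contested.}
Suppose that the set $S$ of uncontested $c$-profiles is nonempty. Since $t_1\ne t_2$, some rival $i$ has $\Pr(o\ne t_i\mid S)\ge1/2$. Modify each of her messages by raising the flag on $c$ and reporting $R_i$.

At contested profiles her report was already $R_i$, so the only possible change is that $y_i$ moves from $o$ to $t_i$. Uncontested profiles outside $S$ are unaffected. A profile in $S$ becomes contested. Both rivals vote $Y$ throughout, so $X_0=X_1=o$ and $X_2=\frac12(t_i+o)$. The integrand of \eqref{eq:dev} is then at least
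\[
\tfrac12\eta^2\big(u_i(t_i)-u_i(o)\big)-2\eta^3-2\varepsilon .
\]
Its expectation conditional on $S$ is at least $\eta^2\delta/4-4\eta^3>0$. This contradicts \eqref{eq:dev}, averaged over $m_i$.

\medskip
\noindent\textbf{Step 3: let $c$ be used. If it is valid, it is challenged in no $c$-profile. If it is invalid, it is challenged in every $c$-profile.}

Let $c$ be valid and suppose that it is challenged in some $c$-profile. Let $j$ be the highest index of an agent who does so, and let $m_j$ be her message in such a profile. Let her request $a_c$ instead. At a $c$-profile where she was the only challenger, she gains by Claim~\ref{cl:request}. At any other $c$-profile there is a challenger with a lower index, so only $e_j$ changes. The same is true when another claim is proposed. As $e_j$ falls, she never loses, and she gains at every contested profile.

Hence all $c$-profiles containing $m_j$ are uncontested and have another challenger. By the product structure, $c$ is then challenged in every $c$-profile. This contradicts Step 2.

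Now let $c$ be invalid, and suppose that it is unchallenged in some $c$-profile. Let $j$ be the highest index of an agent who challenges $c$ in some $c$-profile or prefers some element of $L_j^c$ to $a_c$. Such an agent exists, since $c$ is invalid. If $j$ prefers some $b\in L_j^c$ to $a_c$, take her message in the unchallenged profile and let her request $b$. Otherwise take her message in a $c$-profile where she challenges, and let her request $a_c$.

Requests on invalid claims are not errors. So nothing changes when another claim is proposed, or when an agent with a lower index challenges $c$. At the remaining profiles no other agent challenges $c$, and she gains by Claim~\ref{cl:request}. These profiles have positive probability by the product structure, a contradiction.

By Step 2, all $c$-profiles are therefore contested when $c$ is invalid.

\medskip
\noindent\textbf{Step 4: no contested $c$-profile has an erroneous vote on $c$.}
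Suppose otherwise. Among all erroneous votes on $c$ in contested $c$-profiles, take an earliest one. Say it is cast in round $k$ by agent $i$, in message $m_i$. Let her correct this vote. When another claim is proposed, she weakly gains through $e_i$. At an uncontested $c$-profile, $c$ is valid by Step 3. The vote then becomes $Y$, and nothing changes. It remains to show that she strictly gains at each contested $c$-profile containing $m_i$.

Suppose that the profile becomes uncontested. Then the new vote is $Y$, so $c$ is valid and unchallenged. Agent $i$ was the only objector, and both rivals voted $Y$ in all other rounds. She gains by Claim~\ref{cl:lone}.

Suppose that the profile stays contested. Then $X_1$ and $X_3$ do not change, and $X_5$ strictly improves. The component $X_2$ weakly improves: by Step 3, the only possible changes of $y_i$ are from $w_i^c$ to $a_c$ if $c$ is valid, and from $o$ to $t_i$ if it is not. By the choice of the vote, $X_4$ was $D^-(R_i)$, so it also weakly improves. If $X_0$ does not change, we are done.

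If $X_0$ changes, then another vote in round $k$ is erroneous, because two correct votes determine the result of a round. The first error now belongs to some $j\in\{1,2,3\}$ other than $i$, and $R_j\ne R_i$ by (C). By \eqref{eq:pair}, $X_4$ contributes a gain of at least $\eta^4\delta/P$. This exceeds the loss from $X_0$, which is at most $1/K$.

\medskip
\noindent\textbf{Step 5: if $c$ is used and valid, every $c$-profile yields $a_c$.}
By Steps 3 and 4, nobody challenges $c$, and all votes on $c$ in contested $c$-profiles are $Y$. So a rival who objects in a $c$-profile does so only through her flag. Let her lower it. If the other rival objects, the only change is that $y_i$ moves from $w_i^c$ to $a_c$. If not, she gains by Claim~\ref{cl:lone}. Nothing changes when another claim is proposed. Hence nobody objects, and the outcome is $a_c$.

\medskip
\noindent\textbf{Step 6: no invalid claim is used.}
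Suppose that an invalid claim $c$ is used. By Steps 3 and 4, every $c$-profile is contested and has $X_0=w(R_1)$. Agent 1's equilibrium payoff is thus at most $u_1(w(R_1))+3\eta$. Take $a\in F(R)$ and the valid claim $c^*=(R,a)$. By (NW), her equilibrium payoff is less than $u_1(a)-3\eta$. By Step 5, $c^*$ is not used.

Every message used by an agent $j\ne1$ occurs in some $c$-profile, which is contested. Its ballot on $c^*$ therefore contains no error, since correcting one would lower $e_j$ and change nothing else. Let agent 1 propose $c^*$ with a passive ballot. Nobody challenges, and all votes are $Y$. Either the outcome is $a$, or agent 2's flag is raised and $X_0=X_1=a$. In both cases $V_1\ge u_1(a)-3\eta$, so the deviation is profitable.

\medskip
By Steps 5 and 6, the outcome is always $a_c$ for some valid claim $c$. By monotonicity, it lies in $F(R)$. \qed

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

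Rankings are written from best to worst. Take a finite mechanism with set $M$ of message profiles, possibly using lotteries. Let $B$ be a set of options that has positive probability at some profile. For a mixed profile $\sigma$, let $\Pi(\sigma)$ be the probability of $B$. In the \emph{$\zeta$-perturbed game}, each message is independently replaced by a uniformly drawn one with probability $\zeta\in(0,1/2]$.

\begin{claim}\label{cl:tremble}
Suppose that all utilities vanish outside $B$ and lie in $[\kappa,1]$ on $B$, with $\kappa>0$. In the equilibria of the $\zeta$-perturbed games, the probability of $B$ is bounded away from zero, uniformly in $\zeta$.
\end{claim}

\begin{proof}
Let $\sigma$ be the completely mixed profile that results from such an equilibrium. Among pure profiles with $\Pi>0$, let $m$ be a most likely one, and let $\pi$ be the least value of $\Pi$. Each agent earns at most $|M|\sigma(m)$. By choosing $m_i$, agent $i$ earns at least $\frac12\kappa\pi\sigma(m)/\sigma_i(m_i)$. Hence $\sigma_i(m_i)\ge\kappa\pi/(2|M|)$ for all $i$, and $\Pi(\sigma)\ge\pi\big(\kappa\pi/(2|M|)\big)^3$.
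\end{proof}

\noindent\textbf{Part (ii).} Let $\mathcal D=\{R,R'\}$, with $R=(bcda,\,cdba,\,dbca)$ and $R'=(R_2,R_3,R_1)$. Let $F(R)=\{a\}$ and $F(R')=\{a,b\}$. This rule is monotonic, since $b$ is agent 3's favorite at $R'$ but not at $R$. An implementing mechanism must reach $B=\{b,c,d\}$. Use the utilities $1,\frac23,\frac13,0$ at $R$. By Claim~\ref{cl:tremble}, a limit of perturbed equilibria as $\zeta\to0$ is an equilibrium with $\Pi>0$. This contradicts $F(R)=\{a\}$.

\medskip
\noindent\textbf{Part (i).} Add an option $e$ at the bottom of all rankings in the previous example, so that (NW) holds. Suppose that one finite mechanism $\delta$-implements $F$ for all $\delta$. Consider the game in which every agent's utility is the indicator of $B$, so that every payoff equals $\Pi$.

By \citet[Proposition 1]{km}, the equilibrium set of a finite game has a connected component such that every game with sufficiently close payoffs has an equilibrium as close as desired to it. Apply this to the $\zeta$-perturbed games. By Claim~\ref{cl:tremble}, the component contains a point with $\Pi>0$.

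Each equilibrium is a critical point of the polynomial $\Pi$ restricted to the affine hull of the mixed profiles with the same supports. A polynomial has finitely many critical values. So $\Pi$ takes finitely many values on equilibria, and is a positive constant on the component. Strict representations of $R$ come arbitrarily close to the indicator of $B$. Some of them therefore have an equilibrium with $\Pi>0$, and each is a $\delta$-representation for some $\delta>0$. This is a contradiction.

\medskip
\noindent\textbf{Part (iii).} Let $\mathcal D=\{R,R'\}$, with $R=(abcd,\,dcba,\,abcd)$ and $R'=(badc,\,dcba,\,badc)$. Let $F(R)=\{c\}$ and $F(R')=\{b\}$. Agent 1's rankings show that $F$ is monotonic, and (NW) holds. Use the utilities $1,\frac23,\frac13,0$.

In an equilibrium at $R'$, the strategies of agents 1 and 3 hold agent 2 to at most $u_2(b)=\frac13$. At $R$ we have $u_1=u_3=1-u_2$, so the same strategies guarantee them at least $\frac23$. \citet{vsk} show that a finite zero-sum game between one adversary and a team of independently randomizing players with identical payoffs has an equilibrium in which the team earns its maxmin value. So some equilibrium at $R$ gives agent 1 at least $\frac23$, whereas $u_1(c)=\frac13$. \qed

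\begin{thebibliography}{99}

\bibitem[Abreu et~al.(1994)]{ads} Abreu, D., P.~K. Dutta and L. Smith (1994). The folk theorem for repeated games: a NEU condition. \emph{Econometrica} 62, 939--948.

\bibitem[Abreu and Matsushima(1992)]{am} Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica} 60, 993--1008.

\bibitem[Abreu and Sen(1991)]{as} Abreu, D. and A. Sen (1991). Virtual implementation in Nash equilibrium. \emph{Econometrica} 59, 997--1021.

\bibitem[Aumann and Maschler(1995)]{aumann} Aumann, R.~J. and M. Maschler (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.

\bibitem[Beno\^it and Ok(2008)]{bo} Beno\^it, J.-P. and E.~A. Ok (2008). Nash implementation without no-veto power. \emph{Games and Economic Behavior} 64, 51--67.

\bibitem[Bergemann et~al.(2011)]{bmt} Bergemann, D., S. Morris and O. Tercieux (2011). Rationalizable implementation. \emph{Journal of Economic Theory} 146, 1253--1274.

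\bibitem[Bochet(2007)]{bochet} Bochet, O. (2007). Nash implementation with lottery mechanisms. \emph{Social Choice and Welfare} 28, 111--125.

\bibitem[Cabrales and Serrano(2011)]{cs} Cabrales, A. and R. Serrano (2011). Implementation in adaptive better-response dynamics: towards a general theory of bounded rationality in mechanisms. \emph{Games and Economic Behavior} 73, 360--374.

\bibitem[Chatterji et~al.(2023)]{ckr} Chatterji, S., T. Kunimoto and P. Ramos (2023). Compellingness in Nash implementation. Working paper, Singapore Management University.

\bibitem[Chen et~al.(2022)]{cksx} Chen, Y.-C., T. Kunimoto, Y. Sun and S. Xiong (2022). Maskin meets Abreu and Matsushima. \emph{Theoretical Economics} 17, 1683--1717.

\bibitem[Gibbard(1977)]{gibbard} Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45, 665--681.

\bibitem[Jackson(1992)]{jackson} Jackson, M.~O. (1992). Implementation in undominated strategies: a look at bounded mechanisms. \emph{Review of Economic Studies} 59, 757--775.

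\bibitem[Kirneva and N\'u\~nez(2023)]{kn} Kirneva, M. and M. N\'u\~nez (2023). Legitimacy of collective decisions: a mechanism design approach. arXiv:2302.09548.

\bibitem[Kohlberg and Mertens(1986)]{km} Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. \emph{Econometrica} 54, 1003--1037.

\bibitem[Laslier et~al.(2021)]{lns} Laslier, J.-F., M. N\'u\~nez and M.~R. Sanver (2021). A solution to the two-person implementation problem. \emph{Journal of Economic Theory} 194, 105261.

\bibitem[Maskin(1999)]{maskin} Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66, 23--38.

\bibitem[Mezzetti and Renou(2012)]{mr} Mezzetti, C. and L. Renou (2012). Implementation in mixed Nash equilibrium. \emph{Journal of Economic Theory} 147, 2357--2375.

\bibitem[Shapley(1964)]{shapley} Shapley, L.~S. (1964). Some topics in two-person games. In \emph{Advances in Game Theory}, Princeton University Press, 1--28.

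\bibitem[von Stengel and Koller(1997)]{vsk} von Stengel, B. and D. Koller (1997). Team-maxmin equilibria. \emph{Games and Economic Behavior} 21, 309--321.

\bibitem[Walsh(2024)]{walsh} Walsh, T. (2024). Mechanisms that play a game, not toss a coin. \emph{Proceedings of IJCAI 2024}. arXiv:2308.10413.

\end{thebibliography}
\end{document}
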